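\documentclass[10pt]{iopart}
\usepackage{iopams}
\newcommand{\dphi}{\partial_\varphi}

\begin{document}

\title[]{Measuring the mean susceptibility of an inhomogeneous LISA test mass with a torsion pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The magnetic force noise on a LISA test mass depends on its remnant moment and its volume-averaged susceptibility $\bar\chi$. Torsion pendulum measurements of $\bar\chi$ assume a uniform material and rely on a model of the field gradient. We show that uniformity cannot be dropped when the cube is centred on the fibre: if the susceptibility varies over a range $\Delta$, the smallest worst-case error on $\bar\chi$, over all fields and orientations, is exactly $\pi\Delta/6$. A body held off the axis in the field $b\nabla(z\varphi)$, however, feels the torque $b\,m_z$, whatever its shape, position and distribution of magnetization. Adding a uniform vertical field then gives $\bar\chi$ in one mounting, with no error from inhomogeneity or eddy currents. We give an exact self-shielded current distribution for this field, and prove that a discrete winding keeps the inhomogeneity error below $0.0045\,\Delta$. The signal reaches 81\% of an upper bound valid for every exact scheme at the same position and peak field. The projected thermal-noise resolution is $3.4\times10^{-9}$ in 3 hours at 0.1~mT, about 14 times better than that of the original pendulum proposal at a similar field.
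\end{abstract}

\section{Introduction}

LISA needs its test masses to follow geodesics to about 3~fm~s$^{-2}$~Hz$^{-1/2}$ in the millihertz band and below \cite{bender}. Part of this budget is taken by the magnetic field $\vec B$. On a weakly magnetic mass of volume $V$, with remnant magnetization $\vec M_r(\vec x)$ and susceptibility $\chi(\vec x)$, the force along the sensitive axis is
\begin{equation}\label{e:force}
f_x=\int_V\left(\vec M_r+\frac{\chi}{\mu_0}\vec B\right)\cdot\partial_x\vec B\,\rmd^3x
\approx\left(\vec m_r+\frac{\bar\chi V}{\mu_0}\vec B\right)\cdot\partial_x\vec B .
\end{equation}
The last form holds for distant sources. It contains the total remnant moment $\vec m_r$ and the volume average $\bar\chi$, so these are the quantities that a ground test should deliver. The susceptibility of the Au--Pt alloy depends on composition and processing \cite{lou,yan}, and need not be constant through a 2~kg cube.

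Hueller \etal\ \cite{hueller} proposed to hang the cube from a torsion fibre and modulate the field of a nearby coil. They projected a resolution of $5\times10^{-8}$ on $\chi$ in 3 hours. They assumed a homogeneous cube, and identified the field model as the main uncertainty. Pendulum measurements have since been made by several groups \cite{tu,yin,xu}, reaching a precision of $1\times10^{-7}$ on kilogram samples \cite{cpl}. A recent study for Taiji, which adds simulated signals to measured noise, reports errors up to $7.8\times10^{-8}$, again for a centred cube of constant $\chi$ \cite{liu}. In flight, LISA Pathfinder found $\chi=(-3.3723\pm0.0069)\times10^{-5}$ \cite{lpf}. That analysis also assumed homogeneity, and had to rescale the calculated coil field by 12\%. Reading the far field of the sample with a fluxgate largely avoids the homogeneity assumption, but the reported resolution, $10^{-9}$~m$^3$ in $\chi V$, corresponds to only $10^{-5}$ for a LISA cube \cite{yu}.

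In this article we determine how much a centred pendulum can learn about $\bar\chi$, and then construct a pendulum measurement that returns $\bar\chi$ for any distribution $\chi(\vec x)$. Its closest ancestor is the classical Faraday balance with separate field and gradient coils \cite{lewis}. The new element is a field for which the \emph{torque} on an extended body depends only on its total vertical moment. The work is theoretical, and all performance figures are calculated.

\section{Characterizing an inhomogeneous test mass with a torsion pendulum}

Let the fibre define the vertical axis of cylindrical coordinates $(\rho,\varphi,z)$. Put $\vec\xi=\hat z\times\vec x$, so that $\dphi=\vec\xi\cdot\nabla$. The test mass is a cube of side $a=46$~mm, and $\langle\cdot\rangle$ denotes the average over it. Near the cube the applied field is $\vec B=\nabla\psi$, with $\psi$ harmonic.

All currents in the cube, whether remnant, induced or eddy currents, can be written as $\vec J=\nabla\times\vec M$ with $\vec M$ vanishing outside it. The total moment is $\vec m=\int\vec M\,\rmd^3x$. Internal forces give no net torque, so the torque about the fibre is
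\[
N=\int\vec\xi\cdot(\vec J\times\vec B)\,\rmd^3x=\int\vec M\cdot\nabla\times(\vec B\times\vec\xi)\,\rmd^3x .
\]
Both $\vec B$ and $\vec\xi$ are divergence-free, and $\partial_i\xi_j$ is antisymmetric. Therefore
$\nabla\times(\vec B\times\vec\xi)=(\vec\xi\cdot\nabla)\vec B-(\vec B\cdot\nabla)\vec\xi=\nabla(\dphi\psi)$, and
\begin{equation}\label{e:torque}
N=\int_V\vec M\cdot\nabla(\dphi\psi)\,\rmd^3x .
\end{equation}
For an isotropic material in a static field, the induced magnetization is $\chi\vec B/\mu_0$ to first order in $\chi$. Its contribution to (\ref{e:torque}) is
\begin{equation}\label{e:torquechi}
N_\chi=\frac{1}{2\mu_0}\int_V\chi(\vec x)\,\dphi|\vec B|^2\,\rmd^3x .
\end{equation}
Statements about $\chi(\vec x)$ below are made to this order; the relative corrections are of order $\chi$ itself.

Suppose now that the axis does not meet the cube, so that $\varphi$ is single-valued on it. The potential $\psi_p=b\,z\varphi$ is harmonic there. Its level surfaces define a twisted field, which we call the helicoidal probe:
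\begin{equation}\label{e:probe}
\vec B_p=b\left(\varphi\,\hat z+\frac{z}{\rho}\,\hat\varphi\right).
\end{equation}
Since $\dphi\psi_p=bz$, equation (\ref{e:torque}) becomes
\begin{equation}\label{e:main}
N=b\,m_z .
\end{equation}
This identity is exact for every $\vec M(\vec x)$. No higher multipole of the body appears, and neither does its shape or its distance from the fibre.

The probe is essentially unique. If $N$ is to depend on $\vec M$ only through $\vec m$, then a point dipole must feel the same torque everywhere in the cube. By (\ref{e:torque}), $\nabla(\dphi\psi)$ is then a constant vector $\vec c$. A uniform horizontal field gives $\vec c=(B_y,-B_x,0)$, and (\ref{e:probe}) gives $\vec c=(0,0,b)$. Every such field is thus a sum of these two and of a field that exerts no torque on any body. Moreover $c_z=\dphi B_z$, which vanishes on the axis. Hence $c_z\neq0$ is possible only if the axis misses the cube.

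\subsection{Remnant moment $\vec m_r$}

Uniform horizontal fields give the two horizontal components of $\vec m_r$, as in \cite{hueller}. The last remark shows that, with the cube on the axis, no field isolates the third component, so the cube has to be turned over. With (\ref{e:main}), modulating $b$ gives that component in the same mounting and with no assumption on $\vec M_r(\vec x)$.

The ambient field must be compensated for this purpose. A uniform vertical residual $B_{\rm res}$ adds $\bar\chi VB_{\rm res}/\mu_0$ to $m_z$, which is 0.23~pA~m$^2$ per nT at the LISA goal $|\bar\chi|=3\times10^{-6}$ quoted in \cite{hueller}. The susceptibility measurement described below needs no such compensation.

\subsection{Susceptibility $\chi$: the limit of a centred pendulum}\label{s:centred}

Let the axis pass through the centre of the cube, as in \cite{hueller,liu}. Allow any applied fields, any orientations of the cube and noiseless torque readings. Suppose it is known only that $\sup\chi-\inf\chi\leq\Delta$. We show that the best estimate $\hat\chi$ has worst-case error
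\begin{equation}\label{e:minimax}
\inf_{\hat\chi}\,\sup_{\chi(\vec x)}|\hat\chi-\bar\chi|=\frac{\pi}{6}\,\Delta .
\end{equation}

For the lower bound, let $D$ be the inscribed ball, which fills a fraction $\pi/6$ of the cube. Let $\chi_\pm$ equal $\chi_0\pm\Delta$ in $D$ and $\chi_0$ elsewhere. The ball is a union of full circles about any axis through its centre, so $\int_D\dphi|\vec B|^2\rmd^3x=0$ for every field and orientation. By (\ref{e:torquechi}), $\chi_+$ and $\chi_-$ give identical data. Their means are $\chi_0\pm\pi\Delta/6$, so any estimate is wrong by at least $\pi\Delta/6$ for one of them.

For the upper bound we use Calder\'on's harmonic exponentials \cite{calderon}. Any potential that is harmonic in all space can be generated on a ball containing the cube (see (\ref{e:sphere}) below). Superposing fields in (\ref{e:torquechi}) gives $\int\chi\,\dphi(\nabla\psi_1\cdot\nabla\psi_2)\,\rmd^3x$ for any two such potentials, and by bilinearity for complex ones too. Take $\psi_{1,2}=\exp[(\rmi\vec k\pm\vec k')\cdot\vec x/2]$, with $\vec k'\perp\vec k$ and $|\vec k'|=|\vec k|$. These are harmonic, and
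\[
\nabla\psi_1\cdot\nabla\psi_2=-\frac{k^2}{2}\,\rme^{\rmi\vec k\cdot\vec x}.
\]
The data therefore fix the Fourier transform of $\dphi\chi$, where $\chi$ is extended by zero outside the cube. Two distributions with the same data differ by a function invariant under rotations about the fibre.

With two perpendicular mountings, this difference is invariant under all rotations about the centre. It vanishes outside the cube, and hence outside $D$. The data thus determine the mean $\chi_{\rm out}$ of $\chi$ over the part of the cube outside $D$. If $\chi_{\rm in}$ is the mean over $D$, the estimate $\hat\chi=\chi_{\rm out}$ is wrong by $(\pi/6)|\chi_{\rm in}-\chi_{\rm out}|\leq\pi\Delta/6$. This proves (\ref{e:minimax}).

A spread $\Delta=10^{-6}$ is 3\% of the Pathfinder susceptibility. It already allows an error of $5\times10^{-7}$, ten times the resolution projected in \cite{hueller}, and no improvement of the noise or of the field model can reduce it.

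\subsection{Susceptibility $\chi$: the off-axis measurement}

Place the centre of the cube at $(L,0,0)$, with $L>a/2$ and its edges along the coordinate axes. Apply a static uniform bias $\vec B_b=\pm B\hat z$ together with the probe, modulated as $b\sin\omega_mt$. The bias has $\dphi\psi=0$, so it magnetizes the cube but exerts no torque on it. By (\ref{e:main}), the torque that these two fields produce at $\omega_m$ has amplitude
\[
N_\pm=b\left(m_{r,z}\pm\frac{\bar\chi VB}{\mu_0}\right).
\]
The moment induced by the probe itself, including its eddy currents, contributes only at dc and at $2\omega_m$. A static ambient field adds terms at $\omega_m$ that do not change with the sign of $B$. The half-difference $\mathcal N=(N_+-N_-)/2$ therefore gives
\begin{equation}\label{e:chi}
\bar\chi=\frac{\mu_0\,\mathcal N}{V\,B\,b}
\end{equation}
for every distribution $\chi(\vec x)$. This is the static susceptibility, with no eddy-current correction. The calibration requires $V$, the bias $B$, and $b$, which is the difference of two readings of $B_z$ divided by their separation in azimuth.

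Because (\ref{e:main}) holds for any $\vec M$, the method is not restricted to isotropic or static response. For an anisotropic material, (\ref{e:chi}) returns $\langle\chi_{zz}\rangle$. One may also drive the bias at $\omega_1$ and the probe at a nearby frequency $\omega_2$, following the dual-frequency technique of \cite{xu}. Define the complex polarizability by $\mu_0m_z=\alpha_{zz}(\omega_1)B$. The torque at $\omega_1-\omega_2$ then has complex amplitude $bB\alpha_{zz}(\omega_1)/2\mu_0$, at any skin depth.

The signal is close to the largest that an exact method can give. Consider any combination $\sum_kc_kN_{\chi,k}$ of torques measured at this position, in static fields with $|\vec B_k|\leq B_{\max}$ on the cube. Normalize it by $\sum_k|c_k|=1$; for white noise and optimally shared measuring time, all such combinations have the same statistical error. Suppose that it equals $CV\bar\chi/\mu_0$ for every $\chi(\vec x)$. By (\ref{e:torquechi}),
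\[
\frac12\sum_kc_k\,\dphi|\vec B_k|^2=C
\]
throughout the cube. Put $\tau=a/(2L-a)$. A horizontal arc about the fibre, joining the two vertical edges nearest to it, lies in the cube and subtends the angle $2\arctan\tau$. Integrating along this arc, and using $0\leq|\vec B_k|^2\leq B_{\max}^2$, we obtain
\begin{equation}\label{e:upper}
|C|\leq\frac{B_{\max}^2}{4\arctan\tau}.
\end{equation}

Our scheme corresponds to the four states $(\pm B,\pm b)$ with $c_k=\pm1/4$, and has $C=Bb$. On the cube $|\varphi|\leq\tau$ and $|z|/\rho\leq\tau$, so the squared field is at most $(B+b\tau)^2+(b\tau)^2$. This equals $B_{\max}^2$ for
\begin{equation}\label{e:choice}
b\tau=B_{\max}\sin\frac\pi8,\qquad B=B_{\max}\left(\cos\frac\pi8-\sin\frac\pi8\right),
\end{equation}
and then $Bb=(\sqrt2-1)B_{\max}^2/2\tau$. The ratio to the bound (\ref{e:upper}) is $2(\sqrt2-1)\arctan(\tau)/\tau$. For $L=120$~mm we have $\tau=0.237$, and the ratio is 0.81.

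\subsection{Resolution}

We take $L=120$~mm and $B_{\max}=0.1$~mT. This is the field at the centre of the coil of \cite{hueller} (8 ampere-turns, radius 5~cm), and roughly its value on the nearest face of their cube. Equation (\ref{e:choice}) gives $B=54~\mu$T and $b=161~\mu$T, so that
\begin{equation}\label{e:signal}
\mathcal N=6.8\times10^{-7}\,\bar\chi\ {\rm N\,m}.
\end{equation}
For $\bar\chi=3\times10^{-6}$ the signal is 2.0~pN~m, against 26.5~fN~m in \cite{hueller}.

The price is a heavier pendulum. We balance the 1.95~kg cube with two equal masses at the same radius and at azimuths $\pm120^\circ$. This arrangement has no mass quadrupole that could produce a gravitational torque. Neglecting the frame, its moment of inertia is 0.086~kg~m$^2$. We keep the tungsten fibre length $\ell=1$~m, the tensile stress and the quality factor $Q=1000$ of \cite{hueller}. The diameter is then $d=\sqrt3\times125~\mu$m. With shear modulus $G=161$~GPa, the torsion constant is $\Gamma=\pi Gd^4/32\ell=3.5\times10^{-5}$~N~m, and the resonance lies at 3.2~mHz.

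We modulate near resonance, where readout noise matters least, and assume that thermal noise dominates. At $T=293$~K this is \cite{saulson}
\[
S_N^{1/2}=\left(\frac{4k_BT\,\Gamma}{Q\,\omega_m}\right)^{1/2}=1.7\times10^{-13}\ {\rm N\,m\,Hz^{-1/2}}.
\]
For an integration time $t_{\rm int}=3$~h we take the torque resolution to be $(2S_N/t_{\rm int})^{1/2}$. Applied to the noise and signal of \cite{hueller}, this convention gives $4.6\times10^{-8}$ and so reproduces their figure. Here it gives 2.3~fN~m, and
\begin{equation}\label{e:resolution}
\delta\bar\chi=3.4\times10^{-9},\qquad \delta m_z=14\ {\rm pA\,m^2}.
\end{equation}
The holder and arm are subtracted in a blank run with all three masses removed. If that run is equally noisy, $\delta\bar\chi$ becomes $4.8\times10^{-9}$.

\subsection{Source coils}

The probe should fill the cube and vanish at the counterweights. We obtain this with two concentric spherical windings, using the known techniques of active screening \cite{mansfield} and of winding along contours of a stream function \cite{crawford}.

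Let $r$ be the distance from the centre of the cube, and put $w=x-L+\rmi y$. For $|w|<L$,
\begin{equation}\label{e:series}
\psi_p=b\,z\,{\rm Im}\ln\left(1+\frac wL\right)=b\sum_{n\geq1}\frac{(-1)^{n+1}}{nL^n}\,z\,{\rm Im}\,w^n .
\end{equation}
The $n$th term is a solid harmonic of degree $l=n+1$. On a sphere $r=R$, consider the surface current $\nabla S\times\hat r$, where $S=\sum_lS_l$ is expanded in spherical harmonics. Its potential has a continuous radial derivative and a jump $\mu_0S$, so it is
\begin{equation}\label{e:sphere}
\psi_{\rm in}=\mu_0\sum_l\frac{l+1}{2l+1}\left(\frac rR\right)^lS_l,\qquad
\psi_{\rm out}=-\mu_0\sum_l\frac{l}{2l+1}\left(\frac Rr\right)^{l+1}S_l .
\end{equation}
Take two radii $R_1<R_2<L$, and let $q=R_1/R_2$. The choice $S^{(2)}_l=-q^{l+1}S^{(1)}_l$ cancels the field for $r>R_2$, and multiplies the degree-$l$ field in $r<R_1$ by $1-q^{2l+1}$. The probe is therefore produced exactly inside the inner sphere, with no field outside the outer one, by
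\begin{equation}\label{e:winding}
S^{(1)}=\frac{b}{\mu_0}\sum_{n\geq1}\frac{2n+3}{(n+2)(1-q^{2n+3})}\,\frac{(-1)^{n+1}}{nL^n}\,z\,{\rm Im}\,w^n\Big|_{r=R_1}.
\end{equation}
The series converges geometrically. The supporting arm crosses the spheres at $y=z=0$, where the current density vanishes. The same construction can confine the uniform horizontal fields used for $\vec m_r$.

Real coils only approximate these fields. For arbitrary bias and probe fields, the part of (\ref{e:torquechi}) that is odd in both is
\[
\mathcal N=\frac{V}{\mu_0}\langle\chi W\rangle,\qquad W=\dphi(\vec B_b\cdot\vec B_p).
\]
We then use the estimate $\hat\chi=\mu_0\mathcal N/V\langle W\rangle$. By the divergence theorem, $V\langle W\rangle=\oint(\vec B_b\cdot\vec B_p)\,\vec\xi\cdot\hat n\,\rmd A$. The calibration thus needs only field values on the four vertical faces, and no model of the gradient.

Let $\chi_c$ be the midpoint of the range of $\chi$. Then $\hat\chi-\bar\chi=\langle(W-\langle W\rangle)(\chi-\chi_c)\rangle/\langle W\rangle$, and the Cauchy--Schwarz inequality gives
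\begin{equation}\label{e:bias}
|\hat\chi-\bar\chi|\leq\frac{\eta\,\Delta}{2},\qquad
\eta=\frac{\langle(W-\langle W\rangle)^2\rangle^{1/2}}{|\langle W\rangle|}.
\end{equation}
The ideal fields have $W=Bb$ and $\eta=0$. A Faraday balance with a uniform gradient corresponds to the first term of (\ref{e:series}) alone. It has $W=Bb\,x/L$, and in a single mounting its worst-case error is $a\Delta/8L=0.048\,\Delta$.

We now bound $\eta$ for an imperfect winding and a uniform bias. The cube lies in the ball of radius $r_0=\sqrt3a/2$. Suppose that on a sphere of radius $R\geq2r_0$ the stream function is in error by an rms amount $s$. Write $s^2=\sum_ls_l^2$ for its decomposition by degree, and let $e=\sum_le_l$ be the resulting error in $\psi$.

For a solid harmonic $p$ of degree $l$, the mean of $|\nabla p|^2$ on a sphere of radius $r$ is $l(2l+1)/r^2$ times the mean of $p^2$. Apply this twice. The squared Hessian $|\nabla\nabla e_l|^2=\sum_{ij}(\partial_i\partial_je_l)^2$ then has mean $l(l-1)(4l^2-1)/r^4$ times that of $e_l^2$. Different degrees are orthogonal, and the mean of $r^{2l-4}$ over the ball is $3r_0^{2l-4}/(2l-1)$. With (\ref{e:sphere}), the mean over the ball is
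\[
\overline{|\nabla\nabla e|^2}=\frac{\mu_0^2}{R^4}\sum_{l\geq2}A_l\left(\frac{r_0}{R}\right)^{2l-4}s_l^2,
\qquad A_l=\frac{3l(l-1)(l+1)^2}{2l+1}.
\]
Here $A_2=54/5$ and $A_3/A_2=80/21<4$. For $l\geq3$ we have $A_{l+1}/A_l\leq(l+2)^2/(l^2-1)<4$. Since $(r_0/R)^2\leq1/4$, the sum is at most $54s^2/5$.

The error in $W/B$ is $\dphi\partial_ze$. This is $\rho$ times an off-diagonal element of the Hessian, so its square is at most $\rho^2|\nabla\nabla e|^2/2$. The volume of the ball is $\pi\sqrt3/2$ times that of the cube, and $[(\pi\sqrt3/2)(27/5)]^{1/2}<3.84$. Adding the contributions of the two spheres, whose rms errors are $s^{(1)}$ and $s^{(2)}$, we find
\begin{equation}\label{e:tolerance}
\left\langle\left(\frac{W}{Bb}-1\right)^2\right\rangle^{1/2}\leq\epsilon
=\frac{3.84\,\mu_0\rho_{\max}}{b}\left(\frac{s^{(1)}}{R_1^2}+\frac{s^{(2)}}{R_2^2}\right),
\end{equation}
where $\rho_{\max}$ is the largest value of $\rho$ on the cube. For $\epsilon<1$ it follows that $\eta\leq\epsilon/(1-\epsilon)$.

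As a definite design, take $R_1=80$~mm and $R_2=100$~mm, with $\rho_{\max}=144.9$~mm and $b=161~\mu$T as above. On each sphere, set $S$ to zero on a hole of radius $r_h=6$~mm for the arm. Elsewhere round $S$ to the nearest multiple of 15~mA. The result is a set of wire loops, each carrying 15~mA, with about 600 loops in each of the four lobes of the inner sphere.

The rounding error is at most 7.5~mA. To bound the effect of the hole, note that the first fraction in the sum (\ref{e:winding}) never exceeds 2.5, and that $|{\rm Im}\,w^n|\leq n|y||w|^{n-1}$. Hence $|S^{(1)}|\leq\kappa|yz|$, with $\kappa=2.5\,b/[\mu_0(L-R_1)]$. The integral of $y^2z^2$ over a disc of radius $r_h$ is $\pi r_h^6/24$. The hole therefore contributes an rms error of at most $1.01\,\kappa r_h^3/(\sqrt{96}R_1)<2.3$~mA, where the factor 1.01 covers the curvature. On the outer sphere the contribution is smaller.

The two errors have disjoint supports, so $s^{(1)},s^{(2)}<8$~mA. Equations (\ref{e:bias}) and (\ref{e:tolerance}) give $\eta<0.009$ and
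\begin{equation}\label{e:final}
|\hat\chi-\bar\chi|\leq0.0045\,\Delta .
\end{equation}
This is more than 100 times below the limit (\ref{e:minimax}) for a centred pendulum with perfect coils. The bound takes no credit for the rapid oscillation of the rounding error, so a coarser winding may well suffice.

Equation (\ref{e:final}) refers to the nominal wire paths. Misplaced wires add to $s^{(1)}$ and $s^{(2)}$ and are covered by (\ref{e:tolerance}). A horizontal offset $\delta$ between the winding and the fibre changes $W/Bb$ by at most $\delta/(L-a/2-\delta)$, about $5\times10^{-4}$ for $\delta=50~\mu$m. For the bias, a Helmholtz pair of radius 45~cm as in \cite{hueller}, centred on the cube, is uniform to about $1.15\,(r_0/45~{\rm cm})^4=7\times10^{-5}$. From this leading term we estimate a contribution to $\eta$ of a few times $10^{-4}$.

\section{Conclusions}

A pendulum centred on a LISA test mass cannot see spherically symmetric variations of $\chi$ in the inscribed ball, which is 52\% of the volume. Its worst-case error on $\bar\chi$ is $\pi\Delta/6$ at best. Moving the cube off the axis and applying the helicoidal field removes this limit, because the torque becomes exactly $b\,m_z$. One mounting then yields the mean static susceptibility and the vertical remnant moment, and also the ac polarizability if the bias is modulated. The signal is within 19\% of the bound for exact schemes, and an explicit winding reduces the worst-case inhomogeneity error to $0.0045\,\Delta$.

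The projected resolution, $3.4\times10^{-9}$, lies more than an order of magnitude below the values reported in \cite{hueller,cpl,liu,lpf}. It is a thermal-noise projection, whereas \cite{cpl,lpf} are measurements. It does not include errors in the torque and field calibrations, which multiply $\bar\chi$, or environmental noise on the larger pendulum, or leakage from an imperfect winding to the counterweights. These have to be established experimentally. Comparing a centred and an off-axis measurement of the same cube would also test directly the assumption of homogeneity.

\end{document}
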